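\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{A short proof of the classification of blocks with elementary abelian defect groups of order $16$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Eaton's classification, up to Morita and derived equivalence over a complete discrete valuation ring, of the blocks with defect group $(C_2)^4$. The main new ingredient is an elementary proof that the splitting theorem of Koshitani and K\"ulshammer holds over the valuation ring for all $2$-blocks with elementary abelian defect groups.
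\end{abstract}


\section{Introduction}

Fix a complete discrete valuation ring $\cO$ whose residue field $k$ is algebraically closed of characteristic $2$, and whose field of fractions $K$ has characteristic zero and splits the finite groups that occur. Blocks and unadorned tensor products are taken over $\cO$, and $B_0(\cO G)$ is the principal block of a finite group $G$. We write $k(B)$ and $l(B)$ for the numbers of irreducible ordinary and Brauer characters of a block $B$.

Eaton, Kessar, K\"ulshammer and Sambale~\cite{ekks14} described the $2$-blocks of quasisimple groups with abelian defect groups. From this Eaton obtained the Morita equivalence classes of blocks with defect group $(C_2)^3$ in~\cite{ea16} and $(C_2)^4$ in~\cite{ea19}. Our aim is to simplify the proof of the second result. That result has since been extended to $(C_2)^5$ by Ardito~\cite{ar21}, and to all abelian $2$-groups of rank four by Eaton and Livesey~\cite{el23}, who compute with Picard groups and groups of perfect self-isometries. Further recent work treats blocks with Klein four hyperfocal subgroup~\cite{hzz26} or with inertial quotient of prime order~\cite{zz26}.

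The work lies in passing from a normal subgroup to the whole group, when the index is two or is odd. In~\cite{ea19} index two is handled by perfect isometries, under the hypothesis that the inertial quotient is cyclic. For odd prime index the possible crossed products are enumerated from a list of Picard groups and each is matched with an example, with a separate argument for $A_5\times A_5$. The inertial quotient must therefore be followed from one normal subgroup to the next, and this requires a long case analysis and the values of $k(B)$ and $l(B)$ found in~\cite{ks13}. We replace each of the two steps by a single statement in which the inertial quotient plays no part.

To state the classification, let $B$ be a block of $\cO G$ with abelian defect group $D$, and let $b_D$ be a block of $\cO C_G(D)$ with $(b_D)^G=B$. The \emph{inertial quotient} $E=N_G(D,b_D)/C_G(D)$ is a subgroup of $\Aut(D)$ of odd order, and it is trivial exactly when $B$ is nilpotent. We always consider $E$ together with its action, that is, up to conjugacy in $\Aut(D)$. The group $GL_4(2)\cong A_8$ has eight classes of subgroups of odd order:
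\[
1,\quad (C_3)_1,\quad (C_3)_2,\quad C_5,\quad C_7,\quad C_3\times C_3,\quad C_{15},\quad C_7\rtimes C_3 .
\]
Here $(C_3)_1$ centralises a Klein four subgroup of $(C_2)^4$, and $(C_3)_2$ centralises no involution.

\begin{theorem}[Eaton~\cite{ea19}]
\label{main}
Every block with defect group $D\cong (C_2)^4$ is Morita equivalent to exactly one of the sixteen blocks in Table~\ref{table}, and has the inertial quotient shown there. Row (a) stands for either of the two non-principal blocks of $D\rtimes 3^{1+2}_+$, where $3^{1+2}_+$ acts with kernel its centre. These two blocks are Morita equivalent. The rows (b) stand for principal blocks.

No principal block of a finite group is Morita equivalent to the block (a).

Two blocks with defect group $D$ are derived equivalent exactly when their inertial quotients agree and they have equally many simple modules.
\end{theorem}

\begin{table}[ht]
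\centering
\begin{tabular}{lllrrr}
\hline
 & Group & $E$ & $k(B)$ & $l(B)$ & $c(B)$\\
\hline
(a) & $D\rtimes 3^{1+2}_+$ & $C_3\times C_3$ & 8 & 1 & 16\\
(b)(i) & $D$ & $1$ & 16 & 1 & 16\\
(b)(ii) & $(C_2)^2\times A_4$ & $(C_3)_1$ & 16 & 3 & 24\\
(b)(iii) & $(C_2)^2\times A_5$ & $(C_3)_1$ & 16 & 3 & 32\\
(b)(iv) & $D\rtimes (C_3)_2$ & $(C_3)_2$ & 8 & 3 & 18\\
(b)(v) & $D\rtimes C_5$ & $C_5$ & 8 & 5 & 20\\
(b)(vi) & $C_2\times((C_2)^3\rtimes C_7)$ & $C_7$ & 16 & 7 & 28\\
(b)(vii) & $C_2\times SL_2(8)$ & $C_7$ & 16 & 7 & 52\\
(b)(viii) & $A_4\times A_4$ & $C_3\times C_3$ & 16 & 9 & 36\\
(b)(ix) & $A_4\times A_5$ & $C_3\times C_3$ & 16 & 9 & 48\\
(b)(x) & $A_5\times A_5$ & $C_3\times C_3$ & 16 & 9 & 64\\
(b)(xi) & $D\rtimes C_{15}$ & $C_{15}$ & 16 & 15 & 30\\
(b)(xii) & $SL_2(16)$ & $C_{15}$ & 16 & 15 & 80\\
(b)(xiii) & $C_2\times((C_2)^3\rtimes(C_7\rtimes C_3))$ & $C_7\rtimes C_3$ & 16 & 5 & 28\\
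(b)(xiv) & $C_2\times J_1$ & $C_7\rtimes C_3$ & 16 & 5 & 48\\
(b)(xv) & $C_2\times\Aut(SL_2(8))$ & $C_7\rtimes C_3$ & 16 & 5 & 44\\
\hline
\end{tabular}
\caption{The sixteen blocks. Here $c(B)$ is the trace of the Cartan matrix (see~\cite{al79} for $SL_2(2^n)$ and~\cite{lm78} for $J_1$).}
\label{table}
\end{table}

Index two is settled by the following result, in which the order of the defect group is arbitrary.

\begin{theorem}
\label{split}
Let $N$ be a subgroup of index $2$ in a finite group $G$. Let $B$ be a block of $\cO G$ with elementary abelian defect group, covering a $G$-stable block $b$ of $\cO N$. Then $B\cong b\otimes\cO C_2$ as $\cO$-algebras.
\end{theorem}

Over $k$ this is a case of the theorem of Koshitani and K\"ulshammer~\cite{kk96}. Over $\cO$ special cases are proved with perfect isometries in~\cite{ea16} and~\cite{ea19}, and we know of no earlier proof of the general statement. Ours consists in extracting a square root in the centre of $b$. For odd index we do not enumerate crossed products. We show instead that each one that arises is a sum of blocks of a group $(A_5)^r\times G_1$, where $G_1$ has a normal Sylow $2$-subgroup.

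\begin{remarks}
(i) The reduction to the generalised Fitting subgroup follows~\cite{ea16} and~\cite{ea19}. As in~\cite{ea19}, we rely on~\cite{ekks14}, and so on the classification of finite simple groups, on theorems of Puig and Zhou about inertial blocks, and on known equivalences for particular groups.

(ii) We do not use perfect isometries, previously computed Picard groups, the block invariants in~\cite{ks13}, or the source algebras of blocks with Klein four defect groups. Nor do we assume the classification for $(C_2)^3$, which is covered by our induction.
\end{remarks}

Section~\ref{prelim} contains the standard reductions and the results that we quote. Theorem~\ref{split} is proved in Section~\ref{two}, normal subgroups of odd index are treated in Section~\ref{odd}, and Theorem~\ref{main} is deduced in Section~\ref{proof}.


\section{Preliminary results}
\label{prelim}

For general block theory we refer to~\cite{li18} and~\cite{na98}. Let $B$ be a block of $\cO G$ with defect group $D$, covering a $G$-stable block $b$ of a normal subgroup $N$. Then $D\cap N$ is a defect group of $b$. If also $G/N$ is a $2$-group, then $G=ND$, and $B$ and $b$ have the same block idempotent. We call $B$ \emph{quasiprimitive} if it covers just one block of each normal subgroup $N$, and we then denote this block by $b_N$. The next two lemmas are well known.

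\begin{lemma}
\label{sylow}
If $B$ is quasiprimitive and $G/N$ is solvable, then $DN/N$ is a Sylow $2$-subgroup of $G/N$.
\end{lemma}

\begin{proof}
Take a chief series of $G$ through $N$. If $Y/X$ is a factor of even order above $N$, then it is a $2$-group, so $Y=X(D\cap Y)$. Hence $[D:D\cap N]$ is the $2$-part of $[G:N]$.
\end{proof}

\begin{lemma}
\label{reduced}
Every block is Morita equivalent to a quasiprimitive block $B$ of some $\cO G$, with isomorphic defect group, such that $N\le O_{2'}(Z(G))\,O_2(G)$ whenever $N\lhd G$ and $b_N$ is nilpotent.
\end{lemma}

\begin{proof}
Among the Morita equivalent blocks with isomorphic defect group, choose $B$ with $[G:Z]$ minimal, where $Z=O_{2'}(Z(G))$. The stabiliser of a block of a normal subgroup contains $Z$, so $B$ is quasiprimitive by the Fong--Reynolds correspondence.

If $b_N$ is nilpotent, then so is $b_{NZ}$. By the theorem of K\"ulshammer and Puig~\cite{kp90}, $B$ is then Morita equivalent to a block, with isomorphic defect group, of a group having a central subgroup of odd order and of index $[G:NZ]\,|D\cap NZ|$. Minimality gives $|NZ|\le |Z|\,|D\cap NZ|$. So $NZ=Z\times(D\cap NZ)\le ZO_2(G)$.
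\end{proof}

\begin{proposition}
\label{known}
Let $B$ be a block with abelian defect group $D$ and inertial quotient $E$.

(i) \textup{(\cite{ku85})} If $D$ is normal, then $B$ is Morita equivalent to a twisted group algebra $\cO_\gamma(D\rtimes E)$, where $\gamma\in H^2(E,k^\times)$.

(ii) \textup{(\cite{er82},~\cite{li94})} If $D\cong (C_2)^2$, then $B$ is Morita equivalent to $\cO D$, $\cO A_4$ or $B_0(\cO A_5)$. If $|D|\le2$, then $B$ is nilpotent and so Morita equivalent to $\cO D$.
\end{proposition}

Let $\cH$ be the class of groups $P\times T$, where $P$ is an elementary abelian $2$-group, possibly trivial, and $T$ is $1$, $A_4$ or $A_5$. An \emph{$\cH$-block} is a block which is Morita equivalent to $B_0(\cO H)$ for some $H\in\cH$. Thus the tensor product of $\cO P$ with a block with Klein four defect group is an $\cH$-block.

\begin{proposition}[Theorem 6.1 of~\cite{ekks14}]
\label{quasisimple}
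Let $b$ be a block of a quasisimple group $L$ with elementary abelian defect group of order $8$ or $16$. Then at least one of the following holds:

(i) $b$ is an $\cH$-block;

(ii) $b$ is \emph{nilpotent covered}, that is, covered by a nilpotent block of some finite group containing $L$ as a normal subgroup;

(iii) $b$ is the principal block and $L$ is $SL_2(8)$, $SL_2(16)$, $J_1$ or ${}^2G_2(q)$ with $q=3^{2m+1}\ge27$;

(iv) $L$ is $Co_3$ and $b$ is its non-principal block of defect $3$.
\end{proposition}

In (iii) we have used that the simple groups listed have trivial Schur multiplier.

\begin{proposition}[\cite{pu11},~\cite{zh16}]
\label{inertial}
Let $N\lhd G$ have odd index. If a block $B$ of $\cO G$ with defect group $D$ covers a nilpotent covered block of $\cO N$, then $B$ is Morita equivalent to its Brauer correspondent in $\cO N_G(D)$.
\end{proposition}

\begin{proof}
A block is called inertial if it is basic Morita equivalent to its Brauer correspondent. Nilpotent covered blocks are inertial by~\cite[Corollary 4.3]{pu11}. Since the index is odd, $B$ is then inertial by the main theorem of~\cite{zh16}.
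\end{proof}

\begin{proposition}
\label{particular}
(i) \textup{(\cite{al76})} Let $N\lhd G$ with $G/N$ solvable of odd order. If $G=NC_G(Q)$ for a Sylow $2$-subgroup $Q$ of $G$, then $B_0(\cO G)\cong B_0(\cO N)$.

(ii) \textup{(\cite[Example 3.3]{ok97},~\cite{kmn11})} The principal block of ${}^2G_2(q)$ and the non-principal block of defect $3$ of $Co_3$ are Morita equivalent to $B_0(\cO\Aut(SL_2(8)))$.

(iii) Let $S$ be $A_5$, $SL_2(8)$, $SL_2(16)$, $J_1$ or $\Aut(SL_2(8))$, with Sylow $2$-subgroup $Q$. Then $B_0(\cO S)$ is derived equivalent to $\cO N_S(Q)$. Here $N_S(Q)=Q\rtimes E$, where $E$ is $C_3$, $C_7$, $C_{15}$, $C_7\rtimes C_3$ or $C_7\rtimes C_3$ respectively.
\end{proposition}

Part (iii) collects cases of Brou\'e's conjecture due to Rickard, Rouquier, Holloway, Gollan and Okuyama, for which see~\cite[Theorem 4.36 and \S6]{cr13}. The equivalences are splendid, so they lift from $k$ to $\cO$ by~\cite[5.2]{ri96}.


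\section{Normal subgroups of index two}
\label{two}

As in~\cite{kk96}, we prove Theorem~\ref{split} by finding a central involution of $B$ supported on $G\setminus N$. We first find a central unit supported there, and then divide it by a square root of its square lying in $Z(b)$. The square root involves division by $2$, which the following lemma makes possible. Its proof uses the power map in the manner of Brauer and K\"ulshammer (see~\cite{ku91}).

\begin{lemma}
\label{squarezero}
Let $\bar e$ be a block idempotent of $kG$ with elementary abelian defect group $D$. Then $y^2=0$ for every nilpotent $y\in Z(kG\bar e)$.
\end{lemma}

\begin{proof}
Write $a_h$ for the coefficient of $h\in G$ in $a\in kG$. Let $g\in G$, and write $g=xr^2$, where $x$ is the $2$-part of $g$ and $r\in\langle g\rangle$ has odd order. Put $H=C_G(x)$, let $\Br:Z(kG)\to Z(kH)$ be the Brauer homomorphism, and put $a=\Br(y)r^{-1}$. This is a nilpotent element of $kH\Br(\bar e)$. Since $x$ is central in $H$, for $h,h'\in H$ we have $hh'=x$ if and only if $h'h=x$. So the terms with $h\ne h'$ cancel in pairs in
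\begin{equation}
\label{coefficient}
(y^2)_g=(a^2)_x=\sum_{hh'=x}a_ha_{h'}=\Big(\sum_{h^2=x}a_h\Big)^2 .
\end{equation}

Let $C$ be a conjugacy class of $H$ consisting of $2$-elements of order at least $4$. Each block of $H$ occurring in $\Br(\bar e)$ has a defect group conjugate in $G$ to a subgroup of $D$, so its irreducible characters vanish on $C^{-1}$. Hence the class sum of $C^{-1}$ annihilates $\Br(\bar e)$, and so annihilates $a$. Taking the coefficient of $1$ gives $\sum_{h\in C}a_h=0$.

If $x\neq1$, then $\{h\in H:h^2=x\}$ is a union of such classes, so (\ref{coefficient}) is zero. If $x=1$, then it follows that $\sum_{h^2=1}a_h$ equals the sum $s$ of the $a_h$ over all $2$-elements $h$. Let $q$ be a large power of $2$. Then $0=a^q\equiv\sum_h a_h^qh^q$ modulo the commutator subspace $[kH,kH]$, on which the coefficient of $1$ vanishes. So $s^q=0$, and again (\ref{coefficient}) is zero.
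\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
Let $D$ be a defect group of $B$. Since $G=ND$, there is an involution $u\in D\setminus N$. Let $W\subseteq\cO$ be the ring of Witt vectors of $k$, so that $W/2W=k$. The common block idempotent $e$ of $B$ and $b$ lies in $WN$. The local ring $\cZ=Z(WGe)$ is graded, with components $\cZ_0=\cZ\cap WN$ and $\cZ_1=\cZ\cap WNu$. It suffices to find $v\in\cZ_1$ with $v^2=e$, for then $B=b\oplus bv\cong b\otimes\cO C_2$.

For $\chi\in\Irr(B)$ let $\omega_\chi$ be the central character. An element $y\in\cZ$ is a unit if and only if $\omega_\chi(y)$ is a unit. As $\cZ/2\cZ=Z(kG\bar e)$, Lemma~\ref{squarezero} gives
\begin{equation}
\label{half}
y^2\in2\cZ\quad\text{for every non-unit }y\in\cZ .
\end{equation}
We also have $\omega_\chi(\Tr_D^G(a))=[G:D]\chi(a)/\chi(1)$ for all $a\in(WGe)^D$.

We first construct a unit in $\cZ_1$ on which every $\omega_\chi$ is rational. Put $A=(WNe)^D$, and let $\psi\in\Irr(B)$ have height zero, so that $[G:D]/\psi(1)$ is a unit. We have $e=\Tr_D^G(a)$ for some $a\in(WGe)^D$, and on discarding the part of $a$ supported outside $N$ we may take $a\in A$. Then $\psi(a)$ is a unit. Now $\psi$ maps $J(A)$ into $J(\cO)$. Also $A/J(A)$ is a product of matrix algebras over $k$, so it is spanned by idempotents, and these lift to $A$. Hence there is an idempotent $i\in A$ with $\psi(i)$ odd.

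As $u$ is an involution commuting with $i$, each $\chi(ui)$ is an integer of the same parity as $\chi(i)$. As $D$ is abelian, $ui$ is fixed by $D$. Applying $\omega_\psi$, we see that $\Tr_D^G(i)\in\cZ_0$ and $\Tr_D^G(ui)\in\cZ_1$ are units. So
\[
z=\Tr_D^G(ui)\Tr_D^G(i)^{-1}
\]
is a unit in $\cZ_1$. For each $\chi\in\Irr(B)$ the rational number $\omega_\chi(z)=\chi(ui)/\chi(i)$ is a unit of $\cO$, and so is a quotient of odd integers. Therefore $z-e$ is a non-unit, and $\omega_\chi(z^2)\equiv1\pmod 8$.

Now put
\[
I=\{y\in\cZ_0:\ \omega_\chi(y)\in4\cO\text{ for all }\chi\in\Irr(B)\}.
\]
By (\ref{half}), applied to $z-e$, we have $z^2=e+2w$ for some $w\in\cZ$. Since $z^2\in\cZ_0$, the congruence above shows that $w\in I$. By (\ref{half}) again, $f(y)=w-y^2/2$ defines a map $f:I\to I$. The finitely generated $W$-module $I$ is complete for the norm $\max_\chi|\omega_\chi(y)|$. Moreover $f$ is a contraction, because
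\[
f(y)-f(y')=(y'-y)(y+y')/2\quad\text{and}\quad\omega_\chi(y+y')/2\in2\cO .
\]
So $f$ has a fixed point $y$. Then $(e+y)^2=e+2w=z^2$, and we take $v=z(e+y)^{-1}$.
\end{proof}


\section{Crossed products and normal subgroups of odd index}
\label{odd}

The Picard group $\Pic(R)$ of a block $R$ is the group of isomorphism classes of invertible $R$-$R$-bimodules on which $\cO$ acts centrally. It acts on $Z(R)$ and on the isomorphism classes of simple $R$-modules, and it is identified with $\Out(\Lambda)$ for a basic algebra $\Lambda$ of $R$. For $\sigma\in\Aut(R)$ let $R_\sigma$ be the bimodule $R$ with the right action twisted by $\sigma$. This gives a homomorphism $\Aut(R)\to\Pic(R)$.

The Picard groups of $\cH$-blocks are determined in~\cite{bkl20} and~\cite{el20}. The little that we need about them can be proved directly.

\begin{lemma}
\label{rigid}
Let $H=P\times T\in\cH$ and $R=B_0(\cO H)=\cO P\otimes B_0(\cO T)$.

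(i) The elements of $Z(R)$ with square $1$ are those of $\{\pm1\}\times P$.

(ii) An element of $\Pic(R)$ which fixes each element of $P$ and each simple module is trivial.
\end{lemma}

\begin{proof}
(i) The character tables of $A_4$ and $A_5$ show that the central characters of $B_0(\cO T)$ are congruent to one another modulo $4$. So $\pm1$ are the only central elements of $B_0(\cO T)$ with square $1$. Let $z=\sum_{p\in P}p\otimes z_p\in Z(R)$ have square $1$. Then $\sum_p\lambda(p)z_p=\pm1$ for each $\lambda\in\Irr(P)$. Hence each $z_p$ is a scalar in $|P|^{-1}\mathbb{Z}\cap\cO=\mathbb{Z}$. The coefficient of $1\in P$ in $z^2$ is $\sum_pz_p^2=1$, so $z\in\pm P$.

(ii) This is clear if $T=1$, so suppose that $T\ne1$. Let $\Lambda_0$ be a basic algebra of $B_0(\cO T)$, with orthogonal primitive idempotents $e_0,e_1,e_2$, where $e_0$ belongs to the trivial module. The given element is represented by an $\cO P$-linear automorphism $\sigma$ of $\Lambda=\cO P\otimes\Lambda_0$, which we may choose to fix each $e_j$. The rows of the decomposition matrix of $\Lambda_0$ are
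\[
100,\ 010,\ 001,\ 111\quad(T=A_4),\qquad 100,\ 110,\ 101,\ 111\quad(T=A_5).
\]
They are distinct, so $\sigma$ preserves each simple component of $K\otimes\Lambda$. In each component the non-zero images of the $e_j$ are the diagonal matrix units, so $\sigma$ acts there as conjugation by a diagonal matrix. In particular $e_0\Lambda e_0$ is commutative and is fixed pointwise. Also $e_0$ has non-zero image in each component of degree greater than one. So $\sigma=1$ provided that it fixes $e_0\Lambda e_1$ and $e_0\Lambda e_2$ pointwise.

There are $\alpha_j\in e_0\Lambda_0e_j$ and $\beta_j\in e_j\Lambda_0e_0$, for $j=1,2$, such that
\[
e_0\Lambda_0e_1=\cO\alpha_1+\cO s_2\alpha_1,\qquad e_0\Lambda_0e_2=\cO\alpha_2+\cO s_1\alpha_2,\qquad\text{where }s_j=\alpha_j\beta_j .
\]
For $A_4$ these $\cO$-modules have rank one, and we take $\beta_j=0$. For $A_5$ the projective covers over $k$ of the simple modules $1$ and $2$ are uniserial, with factors $1,0,2,0,1$ and $2,0,1,0,2$, and we take lifts of the four arrows of the quiver.

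Thus $\sigma(\alpha_1)=f_1(s_2)\alpha_1$ and $\sigma(\alpha_2)=f_2(s_1)\alpha_2$ for polynomials $f_1,f_2$ over $\cO P$. Their constant terms are units, because $\sigma(\alpha_j)$ generates $e_0\Lambda e_j$ over the local ring $e_0\Lambda e_0$, whose radical contains $s_1$ and $s_2$. Hence
\[
v=f_1(s_2)f_2(s_1)e_0+f_2(\beta_1\alpha_1)e_1+f_1(\beta_2\alpha_2)e_2
\]
is a unit of $\Lambda$ commuting with each $e_j$. We have
\[
v\alpha_1=f_1(s_2)\,\alpha_1\,f_2(\beta_1\alpha_1)=\sigma(\alpha_1)v,
\]
and likewise $v\alpha_2=\sigma(\alpha_2)v$, since $s_1$ and $s_2$ commute. After composing $\sigma$ with conjugation by $v^{-1}$, we may therefore assume that it fixes $\alpha_1$ and $\alpha_2$. It then fixes $e_0\Lambda e_j=e_0\Lambda e_0\alpha_j$ pointwise for $j=1,2$, so $\sigma=1$.
\end{proof}

For $H=P\times T\in\cH$ put $\cA(H)=\Aut(P)\times\Hom(T,\cO^\times)$. The second factor has order $3$ if $T=A_4$ and is otherwise trivial. The pair $(\varphi,\lambda)$ acts on $R=B_0(\cO H)$ by $ph\mapsto\varphi(p)\lambda(h)h$, for $p\in P$ and $h\in T$. It is determined by its action on $P$ and on the simple modules, so we may regard $\cA(H)$ as a subgroup of $\Pic(R)$.

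\begin{corollary}
\label{conjugate}
Every subgroup $X$ of $\Pic(R)$ of odd order is conjugate to a subgroup of $\cA(H)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{rigid}(i), $X$ acts on $\{\pm1\}\times P$. By Maschke's theorem it preserves a complement to $\{\pm1\}$, say $\{\epsilon(p)p:p\in P\}$ with $\epsilon\in\Irr(P)$. After conjugating by the automorphism $ph\mapsto\epsilon(p)ph$ of $R$, we may assume that $X$ preserves $P$.

Each $x\in X$ induces a permutation of the simple modules which has odd order and preserves the Cartan matrix. Such a permutation is trivial if $T\neq A_4$, and is induced by a linear character of $T$ if $T=A_4$. So some element of $\cA(H)$ acts as $x$ does on $P$ and on the simple modules. It equals $x$ by Lemma~\ref{rigid}(ii).
\end{proof}

We now regard a block as a summand of a crossed product, following K\"ulshammer~\cite{ku95}. As in Fong's second reduction, we then find a more convenient finite group among the units of that crossed product.

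\begin{proposition}
\label{oddindex}
Let $N_1,\dots,N_t$ be normal subgroups of $G$ which centralise one another, and suppose that $N=N_1\cdots N_t$ has odd index. Let $b_j$ be a $G$-stable $\cH$-block of $\cO N_j$, and suppose that multiplication maps $b_1\otimes\dots\otimes b_t$ isomorphically onto a block $b$ of $\cO N$. Then each block of $\cO G$ covering $b$ is Morita equivalent to $B_0(\cO(A_5)^r)\otimes C$, for some $r\ge0$ and some block $C$ with normal elementary abelian defect group.
\end{proposition}

\begin{proof}
Put $X=G/N$. Choose $H_j\in\cH$ and a bimodule $M_j$ giving a Morita equivalence between $b_j$ and $R_j=B_0(\cO H_j)$. Since $N$ acts on $b_j$ by inner automorphisms, conjugation gives a homomorphism $X\to\Pic(b_j)\cong\Pic(R_j)$. By Corollary~\ref{conjugate} we may choose $M_j$ so that its image lies in $\cA(H_j)$. Put $H=\prod_jH_j$, $R=\bigotimes_jR_j=B_0(\cO H)$ and $M=\bigotimes_jM_j$. We obtain a homomorphism
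\[
X\to\prod_j\cA(H_j)\le\Aut(R),\qquad x\mapsto\sigma_x .
\]

Let $e$ be the block idempotent of $b$. The algebra $\Gamma=\End_{\cO G}(\cO Ge\otimes_bM)^{\rm op}$ is Morita equivalent to $\cO Ge$. It is strongly $X$-graded with $\Gamma_1=R$. If $M^*$ is the inverse of $M$, then for $x=Ng$ we have isomorphisms of bimodules
\[
\Gamma_x\cong M^*\otimes_b bg\otimes_bM\cong R_{\sigma_x}.
\]
So $\Gamma_x=Rv_x$ for a unit $v_x$ which induces $\sigma_x$ on $R$. Since $x\mapsto\sigma_x$ is a homomorphism, $v_xv_y=\gamma(x,y)v_{xy}$ for a $2$-cocycle $\gamma$ with values in
\[
Z(R)^\times=k^\times\times(1+J(Z(R))).
\]
Here $k^\times$ is identified with its canonical lift to $\cO^\times$. The second factor is uniquely $|X|$-divisible by Hensel's lemma, so its second cohomology vanishes. Every class in $H^2(X,k^\times)$ has a representative whose values are $|X|$-th roots of unity. After multiplying the $v_x$ by elements of $Z(R)^\times$, we may therefore assume that $\gamma$ takes values in the group $\mu$ of $3|X|$-th roots of unity in $\cO$.

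The group $\mu\times H$ embeds in $R^\times$, and each $v_x$ normalises it by the definition of $\cA(H_j)$. Hence $\tilde G=\bigcup_x(\mu\times H)v_x$ is a finite group, in which $\mu\times H$ is normal with quotient $X$. The natural map $\cO(\mu\times H)\to R$ is the projection onto a $\tilde G$-stable block, with idempotent $\tilde e$ say. Comparing graded components gives $\cO\tilde G\tilde e\cong\Gamma$.

Write $H=(A_5)^r\times H_0$, where $H_0$ is a direct product of copies of $C_2$ and $A_4$. Each $v_x$ centralises $(A_5)^r$ and normalises $\mu\times H_0$. So $\tilde G=(A_5)^r\times G_1$, where $G_1=\bigcup_x(\mu\times H_0)v_x$. The elementary abelian group $O_2(H_0)$ is a normal Sylow $2$-subgroup of $G_1$. Each block of $\cO\tilde G\tilde e$ is the tensor product of $B_0(\cO(A_5)^r)$ with a block of $\cO G_1$, and the result follows.
\end{proof}


\section{Proof of the main theorem}
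\label{proof}

Call a block \emph{standard} if it is Morita equivalent to $B_0(\cO S)\otimes C$, where $C$ is a block with normal elementary abelian defect group and $S$ is one of
\[
(A_5)^r\ \ (r\ge0),\qquad SL_2(8),\qquad \Aut(SL_2(8)),\qquad J_1,\qquad SL_2(16).
\]

\begin{proposition}
\label{standard}
Every block $B$ with elementary abelian defect group $D$ of order at most $16$ is standard.
\end{proposition}

\begin{proof}
We use induction on $|D|$. By Proposition~\ref{known}(ii) we may assume that $|D|\ge8$. We may also assume that $B$ and $G$ are as in Lemma~\ref{reduced}. Then $Z=O_{2'}(G)$ is central and $O_2(G)\le D$, so the Fitting subgroup $F(G)=Z\times O_2(G)$ is abelian and is centralised by $D$.

If $G$ has a subgroup $N$ of index $2$, then $B\cong b_N\otimes\cO C_2$ by Theorem~\ref{split}, and $B$ is standard by induction. So assume that $G$ has no subgroup of index $2$.

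Let $L_1,\dots,L_t$ be the components of $G$, and let $L$ be their product. The generalised Fitting subgroup $F^*(G)=F(G)L$ contains its centraliser. If $t=0$, this gives $D=O_2(G)$, and we are done. So assume that $t\ge1$.

Let $b_j$ be the block of $\cO L_j$ covered by $b_L$. It has defect group $D_j=D\cap L_j$. A block of a central product is nilpotent if the blocks of the factors which it covers are nilpotent (see~\cite[Lemma 7.5]{sa14}). So if $b_j$ were nilpotent, then $B$ would cover a nilpotent block of the normal closure of $L_j$, contrary to Lemma~\ref{reduced}. Hence $b_j$ has non-trivial inertial quotient. This group of odd order centralises $D_j\cap Z(L_j)$, so it acts faithfully on $\bar D_j=D_j/(D_j\cap Z(L_j))$. Therefore $|\bar D_j|\ge4$. The natural map $O_2(G)L\to\prod_jL_j/Z(L_j)$, which is trivial on $O_2(G)$, shows that
\begin{equation}
\label{count}
16\ \ge\ |D|\ \ge\ |O_2(G)|\prod_j|\bar D_j|\ \ge\ 4^t\,|O_2(G)| .
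\end{equation}
So $t\le2$ and $|O_2(G)|\le4$. Each $L_j$ is normal in $G$, since there is no subgroup of index $2$. Now $G/F^*(G)$ embeds in $\Aut(O_2(G))\times\prod_j\Out(L_j)$, so $G/L$ is solvable by the Schreier conjecture. By Lemma~\ref{sylow} its Sylow $2$-subgroups are isomorphic to $D/(D\cap L)$, and so have order at most $4$. They do not have order $2$, as $G/L$ would then have a subgroup of index $2$.

Suppose that they have order $4$, so that $|D\cap L|=4$. A solvable group with abelian Sylow $2$-subgroups has $2$-length at most one. So $G$ has normal subgroups $L\le M\le N$ with $[M:L]$ and $[G:N]$ odd and $N/M\cong(C_2)^2$. The block $b_M$ has Klein four defect group, and two applications of Theorem~\ref{split} give $b_N\cong b_M\otimes\cO(C_2)^2$. Hence $b_N$ is an $\cH$-block, and $B$ is standard by Proposition~\ref{oddindex}.

We may now assume that $D\le L$ and that $[G:L]$ is odd. Suppose that $t=2$. By (\ref{count}) we have $O_2(G)=1$, so each $Z(L_j)$ has odd order and each $D_j$ is a Klein four group. Thus $b_1$ and $b_2$ are $\cH$-blocks. As $L_1\cap L_2$ is central in $L$ and has odd order, multiplication gives $b_1\otimes b_2\cong b_L$, and again Proposition~\ref{oddindex} applies.

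Finally suppose that $t=1$, and apply Proposition~\ref{quasisimple} to $b_L$. In case (i) $B$ is standard by Proposition~\ref{oddindex}, and in case (ii) by Proposition~\ref{inertial}. In cases (iii) and (iv) $L$ is simple and contains $O_2(G)$. So $F^*(G)=Z\times L$, and $G/Z$ embeds in $\Aut(L)$.

If $L$ is $SL_2(16)$, $J_1$ or $Co_3$, then $\Out(L)$ is a $2$-group. So $G=Z\times L$ and $B\cong b_L$, which is standard, by Proposition~\ref{particular}(ii) in the case of $Co_3$.

If $L$ is $SL_2(8)$ or ${}^2G_2(q)$, then $\Out(L)$ is cyclic, so $G/L$ is abelian. Since $B$ covers $B_0(\cO L)$, it contains a linear character of $G/L$. Twisting by this character gives $B\cong B_0(\cO G)\cong B_0(\cO(G/Z))$. For $SL_2(8)$ we are done, as $G/Z$ is $SL_2(8)$ or $\Aut(SL_2(8))$. For ${}^2G_2(q)$ the group $N_L(D)/C_L(D)$ has order $21$, the odd part of $|GL_3(2)|$. So $G=LN_G(D)=LC_G(D)$, and $B$ is standard by Proposition~\ref{particular}(i) and (ii).
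\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B$ have defect group $D\cong(C_2)^4$. By Proposition~\ref{standard} it is Morita equivalent to some $B_0(\cO S)\otimes C$ as above. Morita equivalence preserves the defect, so the defect group of $C$ has order $16/|S|_2$. We apply Proposition~\ref{known}(i) to $C$. If $S\ne1$, we obtain the rows (iii), (vii), (ix), (x), (xii), (xiv) and (xv) of (b). If $S=1$, we obtain an algebra $\cO_\gamma(D\rtimes E)$, and trivial $\gamma$ gives the other eight rows of (b).

The Sylow subgroups of $E$ are cyclic, so that $H^2(E,k^\times)$ is trivial, unless $E=C_3\times C_3$. In that case $H^2(E,k^\times)$ has order $3$, and its non-trivial elements give the two non-principal blocks of $D\rtimes3^{1+2}_+$. Exchanging the factors of $D\rtimes E=A_4\times A_4$ inverts $H^2(E,k^\times)$, so these two blocks are isomorphic. Thus $B$ is Morita equivalent to a block in Table~\ref{table}. The Morita invariant $(k(B),l(B),c(B))$ takes sixteen different values there, so the row is unique.

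Suppose that $B_0(\cO G)$ is Morita equivalent to (a), for some finite group $G$. It has one simple module, so $G$ has a normal $2$-complement by~\cite[6.13]{na98}. Then $B_0(\cO G)\cong\cO Q$ for a group $Q$ of order $16$ with $8$ irreducible characters. This is impossible, since $|Q|=\sum_\chi\chi(1)^2\equiv|\Irr(Q)|\pmod3$.

Next we show that $k(B)-l(B)$ determines the inertial quotient $E$. For any block with abelian defect group $D$, Brauer's formula gives
\[
k(B)-l(B)=\sum_x l(\bar b_x).
\]
Here $x$ runs over representatives of the $E$-orbits on $D\setminus\{1\}$, and $\bar b_x$ is the block of $C_G(x)/\langle x\rangle$ dominated by $(b_D)^{C_G(x)}$. It has defect group $D/\langle x\rangle$ and inertial quotient $C_E(x)$.

For $D\cong(C_2)^2$ we have $l(B)=|E|$ by Brauer's results on Klein four defect groups. For $D\cong(C_2)^3$ and $|E|=1,3,7,21$, the formula therefore gives $k(B)-l(B)=7,5,1,3$. By Propositions~\ref{standard} and~\ref{known}(i), such a block is Morita equivalent to the principal block of $C_2\times A_5$, $SL_2(8)$, $\Aut(SL_2(8))$, $J_1$ or a group $(C_2)^3\rtimes F$ with $F\le C_7\rtimes C_3$. All of these have eight irreducible characters, so $l(B)=1,3,7,5$ respectively. For $D\cong(C_2)^4$ the formula now gives
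\[
\begin{array}{c|cccccccc}
E&1&(C_3)_1&(C_3)_2&C_5&C_7&C_3\times C_3&C_{15}&C_7\rtimes C_3\\
\hline
k(B)-l(B)&15&13&5&3&9&7&1&11
\end{array}
\]
and these values are distinct. So $B$ has the inertial quotient shown in its row of Table~\ref{table}. Derived equivalences preserve $k(B)$ and $l(B)$, so derived equivalent blocks with defect group $D$ have the same inertial quotient and equally many simple modules.

Conversely, tensor products of derived equivalences are derived equivalences. So by Proposition~\ref{particular}(iii) each block in (b) with inertial quotient $E$ is derived equivalent to $\cO(D\rtimes E)$. Since (a) is the only row with $E=C_3\times C_3$ and $l(B)=1$, the proof is complete.
\end{proof}


\end{document}
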